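\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[On lifting unipotent groups]{On lifting unipotent groups and noncommutative formal groups to characteristic zero}
\author{Claude}
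\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazard proved that commutative formal groups in characteristic $p$ lift to characteristic~$0$. We show that for every $p$ and every $n\ge2$ there is a smooth connected unipotent group of dimension $n$ which does not lift, even as a formal group. Arbitrary ramification is allowed, and the generic fiber is not required to be unipotent.

In dimension $2$ we give an explicit example over $\BF_p$ whose whole isogeny class contains no liftable algebraic group. For $p>2$ we determine which two-dimensional formal groups given by a bi-additive cocycle lift up to isogeny.

We also prove that every smooth connected unipotent group lifts after multiplication by a sufficiently large vector group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$.

Formal groups will be finite-dimensional and formally smooth, but not necessarily commutative. A \emph{unipotent group} will mean a smooth connected unipotent algebraic group over $k$.

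\subsection{A theorem of M.~Lazard}
A formal or algebraic group over $k$ is said to \emph{lift} if it is a specialization of a group of the same kind over a domain of characteristic $0$. The precise definition is in \S\ref{sss:lifts}.

\begin{thm}\label{t:Lazard}
(i) Every commutative formal group over $k$ lifts.

(ii) Every one-dimensional formal group over $k$ is commutative, and therefore lifts.
\end{thm}

These results are due to Lazard \cite{La54,La55}; see also \cite{Ha}. Statement (i) holds because the universal commutative law of a given dimension is defined over a polynomial ring over $\BZ$.

\subsection{The lifting problem for unipotent groups}
We ask whether every unipotent group lifts, either as an algebraic group or at least as a formal group.

Group schemes all of whose fibers are unipotent were studied by Weisfeiler and Dolgachev \cite{WD}. But the generic fiber of a lift need not be unipotent, and this gives much more freedom. For instance, $\BG_a$ and the groups of truncated Witt vectors are reductions of tori over ramified bases \cite{WW,SOS,Se}.

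The first noncommutative unipotent groups occur in dimension $2$; they are the ``fake Heisenberg groups'' of \cite{BD}. In characteristic $0$ there are no such groups. Nevertheless, many of them are reductions of the group of affine transformations of the line, see \S\ref{ss:example}. Extensions of this type were studied by Weisfeiler \cite{We}.

For finite group schemes, lifting holds in the commutative case and fails in general \cite{OM}. For smooth groups one can look for an obstruction in the Lie algebra, but there is none in dimension $2$. We do not know of an earlier answer to the above question in this dimension.

\subsection{Main results}
\begin{thm}\label{t:main}
For every $n\ge2$ there is a unipotent group $U$ of dimension $n$, with commutative Lie algebra, such that neither $U$ nor its formal completion lifts.
\end{thm}

So, in every characteristic $p$, all formal groups of dimension $n$ lift if and only if $n\le1$. In fact, Theorem~\ref{t:count} exhibits families with $N(N-1)/2$ parameters in which the liftable members depend on only $O(N)$ parameters.

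\begin{thm}\label{t:explicit}
Let $U$ be the affine plane with the multiplication
\[
(x,z)\cdot(y,t)=\bigl(x+y,\ z+t+xy^{p^3}+x^py^{p^2}\bigr).
\]
No formal group isogenous to the completion of $U$ lifts to a Noetherian domain. In particular, no algebraic group isogenous to $U$ lifts.
\end{thm}

The obstruction is that $U$ has a non-central element with noncommutative centralizer. For $p>2$ we also prove a necessary and sufficient condition (Theorem~\ref{t:criterion}). It concerns lifting up to isogeny, and only groups given by a bi-additive cocycle. We do not classify all liftable groups.

\begin{thm}\label{t:stable}
For every unipotent group $U$ there is an $r$ such that $U\times\BG_a^r$ lifts to a smooth affine group scheme over a finite extension of $W(k)$.
\end{thm}

By Theorem~\ref{t:count}, the smallest such $r$ is unbounded already when $\dim U=2$.

\subsection{The methods}
Theorem~\ref{t:main} is proved by comparing the dimensions of the fibers of a moduli scheme over $\BZ$. Counting arguments of this kind were used by Higman \cite{Hi} for finite $p$-groups and by Iarrobino \cite{Ia} for non-smoothable finite schemes. The degree-by-degree analysis of group laws is Lazard's \cite{La55}.

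Theorem~\ref{t:explicit} is proved using the adjoint representation of a lift. The construction behind Theorem~\ref{t:stable} is a weighted form of N\'eron's blow-up, see \cite{WW} and \cite[\S3.2]{BLR}.

\subsection{Organization}
In \S\ref{s:buds} we fix the definitions and bound the dimension of the scheme of truncated group laws. In \S\ref{s:Gbeta} we introduce the groups $G_\beta$ and lift some of them.

Theorem~\ref{t:main} is proved in \S\ref{s:count}, Theorem~\ref{t:explicit} in \S\ref{s:two}, and Theorem~\ref{t:stable} in \S\ref{s:stable}. These three sections are independent of each other.

\section{Formal groups and buds}\label{s:buds}
\subsection{Recollections on formal groups}
\subsubsection{Laws}
A \emph{law} of dimension $n$ over a ring $R$ is an $n$-tuple $\Phi(u,v)$ of power series in $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_n)$ such that
\begin{equation}\label{e:law}
\Phi(u,0)=u,\qquad \Phi(0,v)=v,\qquad \Phi(\Phi(u,v),u')=\Phi(u,\Phi(v,u')).
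\end{equation}
It defines a formal group $G$ with coordinate ring $\cO(G)=R[[u]]$. We write $\kappa:G\times G\to G$ for the commutator map $(g,h)\mapsto ghg^{-1}h^{-1}$.

\subsubsection{Definition of lifts}\label{sss:lifts}
A \emph{lift} of a formal group $G$ over $k$ consists of a domain $R$ of characteristic $0$, a homomorphism from $R$ to a field $k'\supset k$, and a law over $R$ whose image over $k'$ defines a formal group isomorphic to $G\otimes k'$. The lift is \emph{strict} if $R$ is a complete discrete valuation ring with residue field $k$, and $R\to k'=k$ is the residue map.

A lift of a smooth algebraic group is defined in the same way, with a flat group scheme of finite presentation over $R$ in place of the law.

Such a group scheme descends to a finitely generated subring of $R$. After localizing this subring at the kernel of its map to $k'$, the group scheme becomes smooth along the unit section. So if an algebraic group lifts, then its formal completion lifts to a Noetherian domain.

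\begin{lem}\label{l:strict}
If a formal group lifts to a Noetherian domain, then it has a strict lift after $k$ is replaced by a bigger algebraically closed field.
\end{lem}

\begin{proof}
Let $\fn$ be the kernel of $R\to k'$. It contains $p$, so it is nonzero. The Noetherian local domain $R_\fn$ is dominated by a discrete valuation ring $O$. Embed $k'$ and the residue field of $O$ into an algebraically closed field $k''$, compatibly with their maps from $R$. By \cite[Thm.~29.1]{Ma}, $O$ is dominated by a complete discrete valuation ring with residue field $k''$.
\end{proof}

\subsubsection{Points}
Let $\fm$ be the set of elements of positive valuation in an algebraic closure of $k((\varepsilon))$. A law of dimension $n$ over $k$ makes $\fm^n$ into an abstract group, which we denote by $G(\fm)$.

\subsubsection{Isogenies}\label{sss:isogenies}
A homomorphism $\phi:G\to G'$ of formal groups over $k$ is an \emph{isogeny} if $\phi^*:\cO(G')\to\cO(G)$ is injective and its image contains $\cO(G)^{p^m}$ for some $m$. This is equivalent to the usual condition that $\dim G=\dim G'$ and the kernel is finite. Two formal groups are \emph{isogenous} if they are connected by a chain of isogenies.

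An isogeny identifies the perfect closures $\cO(G)_\perf$ and $\cO(G')_\perf$. It also induces an isomorphism $G(\fm)\simeq G'(\fm)$.

\subsubsection{Additive series}\label{sss:additive}
An \emph{additive series} is a series $\sum a_ix^{p^i}$. Over a perfect field, a nonzero additive series is a $p^m$-th power of an additive series invertible under composition. Hence, if $P,Q$ are nonzero additive series with $\ord P\le\ord Q$, then $Q=A\circ P$ for some additive series $A$.

\subsection{The scheme of buds}\label{ss:buds}
Fix $n\ge1$ and $d\ge2$.

\subsubsection{Notation}
A \emph{bud} is an $n$-tuple $\Phi(u,v)$ taken modulo terms of degree $>d$ and satisfying \eqref{e:law} modulo such terms. Buds are parametrized by an affine scheme $B=B_{n,d}$ of finite type over $\BZ$.

Let $\Gamma$ be the group scheme of invertible substitutions $u\mapsto\psi(u)$ with $\psi(0)=0$, again modulo terms of degree $>d$. It is smooth over $\BZ$; let $\gamma$ be its relative dimension. It acts on $B$ by
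\[
\Phi^\psi(u,v):=\psi^{-1}\bigl(\Phi(\psi(u),\psi(v))\bigr).
\]

Let $B^\fl$ be the closure of $B\otimes\BQ$ in $B$, with the reduced scheme structure.

\begin{lem}\label{l:closure}
(i) $B^\fl$ is stable under $\Gamma$.

(ii) If the formal group defined by a law over $k$ lifts, then the bud of this law belongs to $B^\fl(k)$.

(iii) $\dim(B^\fl\otimes k)\le\dim(B\otimes\BQ)$.
\end{lem}

\begin{proof}
The scheme $\Gamma\times B^\fl$ is flat over $\BZ$, so its generic fiber is dense in it. This gives (i).

A lift defines a morphism $\Spec R\to B$ which takes the generic point into $B\otimes\BQ$. So its image is contained in $B^\fl$. Together with (i), this gives (ii).

If $Y$ is an irreducible component of $B^\fl$, then $\dim Y=\dim(Y\otimes\BQ)+1$, and $Y\otimes\BF_p$ is a proper closed subset of $Y$. This gives (iii).
\end{proof}

\subsection{A bound for the dimension}
Let $K$ be an algebraically closed field of any characteristic.

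\subsubsection{Cocycles}\label{sss:cocycles}
For $m\ge2$, let $C_m$ be the space of homogeneous polynomials $f(u,v)$ of degree $m$ over $K$. Let $Z_m\subset C_m$ be the subspace defined by the equation
\[
f(u,v)+f(u+v,u')=f(v,u')+f(u,v+u').
\]
Let $E_m\subset Z_m$ be the subspace of polynomials of the form $\phi(u+v)-\phi(u)-\phi(v)$. Put $h_m:=\dim(Z_m/E_m)$.

The space $Z_m/E_m$ is the degree $m$ part of the Hochschild cohomology group $H^2(\BG_a^n,K)$, which is computed in \cite[I.4.27]{Ja}. In characteristic $0$ this group is the exterior square of the space of linear forms. So in this case $h_2=n(n-1)/2$, and $h_m=0$ for $m>2$.

\begin{lem}\label{l:dimension}
One has $\dim(B\otimes K)\le\gamma-n^2+n(h_2+\dots+h_d)$.
\end{lem}

\begin{proof}
Choose decompositions $C_m=E_m\oplus D_m$ and linear projections $D_m\to D_m\cap Z_m$. Note that $\dim(D_m\cap Z_m)=h_m$. Call a bud \emph{normal} if for $2\le m\le d$ its degree $m$ part belongs to $D_m^n$. Normal buds form a closed subset of $B\otimes K$.

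Let $\phi$ be an $n$-tuple of homogeneous polynomials of degree $m\ge2$. The substitution $u\mapsto u+\phi(u)$ does not change the terms of a bud in degrees $<m$, and it adds $\phi(u)+\phi(v)-\phi(u+v)$ in degree $m$. So every bud can be made normal by a substitution whose linear part is the identity. Such substitutions form a group of dimension $\gamma-n^2$.

If two buds agree in degrees $<m$, then by associativity the difference of their degree $m$ parts belongs to $Z_m^n$. If both are normal, it belongs to $(D_m\cap Z_m)^n$. Thus a normal bud is determined by the projections of its homogeneous parts to the spaces $(D_m\cap Z_m)^n$. So the set of normal buds has dimension at most $n\sum h_m$.
\end{proof}

Applying this in characteristic $0$ and using Lemma~\ref{l:closure}(iii), we get

\begin{cor}\label{c:dimension}
One has $\dim(B^\fl\otimes k)\le\gamma-n^2+n^2(n-1)/2$. \qed
\end{cor}

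\section{The groups $G_\beta$}\label{s:Gbeta}
\subsection{Definition and first properties}
\subsubsection{Definition}
Let $\beta(x,y)=\sum a_{ij}x^{p^i}y^{p^j}\in k[[x,y]]$ be a bi-additive series. We denote by $G_\beta$ the two-dimensional formal group with the law
\begin{equation}\label{e:Gbeta}
(x,z)\cdot(y,t)=(x+y,\ z+t+\beta(x,y)).
\end{equation}
If $\beta$ is a polynomial, the same formula defines a unipotent group $U_\beta$ whose completion is $G_\beta$.

\subsubsection{Remarks}\label{sss:remarks}
(i) The commutator of $(x,z)$ and $(y,t)$ equals $(0,c_\beta(x,y))$, where
\[
c_\beta(x,y):=\beta(x,y)-\beta(y,x).
\]
The monomial $xy$ does not occur in $c_\beta$, so the Lie algebra of $G_\beta$ is commutative.

(ii) Let $p>2$. The substitution $z\mapsto z-\beta(x,x)/2$ identifies $G_\beta$ with $G_{c_\beta/2}$. So $G_\beta$ is determined up to isomorphism by $c_\beta$, and $g^p=1$ for all $g\in G_\beta(\fm)$.

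(iii) Let $A$ be a nonzero additive series. Then $(x,z)\mapsto(x,A(z))$ is an isogeny $G_\beta\to G_{A\circ\beta}$, and $(x,z)\mapsto(A(x),z)$ is an isogeny $G_{\beta(A(x),A(y))}\to G_\beta$.

\subsection{Some groups which do lift}\label{ss:example}
The Heisenberg group is the central extension of $\BG_a^2$ by $\BG_a$ with the cocycle $x_1y_2$. If $Q$ is an additive series, the preimage of the graph of $Q$ in the formal Heisenberg group is $G_{xQ(y)}$.

\begin{lem}\label{l:example}
If $Q$ is an additive series without linear term, then $G_{xQ(y)}$ has a strict lift.
\end{lem}

\begin{proof}
Let $O:=W(k)[\lambda]/(\lambda^2-p)$. We use the law $x\oplus y:=x+y+\lambda xy$ from \cite{WW}. Lift the coefficients of $Q$ to get a series $f(x)=\sum_{i\ge1}a_ix^{p^i}\in O[[x]]$. Then $f(x\oplus y)\equiv f(x)+f(y)$ modulo $\lambda^2$. So the series
\[
\tilde\beta(x,y):=\lambda^{-1}\bigl(f(x)+(1+\lambda x)f(y)-f(x\oplus y)\bigr)
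\]
has coefficients in $O$, and its reduction is $xQ(y)$. Put
\[
(x,z)\cdot(y,t):=\bigl(x\oplus y,\ z+(1+\lambda x)t+\tilde\beta(x,y)\bigr).
\]
Over $\Frac O$, in the coordinates $a=1+\lambda x$ and $b=\lambda z+f(x)$, this formula becomes $(a,b)\cdot(a',b')=(aa',\,b+ab')$. So it defines a law over $O$, and this law lifts $G_{xQ(y)}$.
\end{proof}

If $Q$ is a polynomial, one can take $f$ to be a polynomial. Then the same formula lifts $U_{xQ(y)}$ to a group structure on $\Spec O[x,z,(1+\lambda x)^{-1}]$.

\section{Proof of Theorem~\ref{t:main}}\label{s:count}
\subsection{Formulation of a more precise result}
For $N\ge2$, let $S_N$ be the affine space over $k$ formed by the polynomials
\[
\beta(x,y)=\sum_{0\le i<j<N}a_{ij}x^{p^i}y^{p^j}.
\]
Its dimension is $N(N-1)/2$.

\begin{thm}\label{t:count}
Let $n\ge2$, and let $H$ be any formal group of dimension $n-2$ over $k$. The set of $\beta\in S_N(k)$ such that $G_\beta\times H$ lifts is contained in a closed subset of $S_N$ of dimension at most
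\begin{equation}\label{e:bound}
n^2(N-1)+n^2(n-1)/2.
\end{equation}
\end{thm}

\subsubsection{Deducing Theorem~\ref{t:main}}
Let $N\ge2n^2+n$. Then $(N-1)(N/2-n^2)>n^2(n-1)/2$, so the number \eqref{e:bound} is less than $\dim S_N$. Take $H$ to be the completion of $\BG_a^{n-2}$. For $\beta$ in a dense open subset of $S_N$, the completion of $U_\beta\times\BG_a^{n-2}$ does not lift. By \S\ref{sss:lifts}, the group itself does not lift either. Its Lie algebra is commutative by \S\ref{sss:remarks}(i). \qed

\subsection{The key lemma}
We use the notation of \S\ref{ss:buds} with $d=p^N-1$. All polynomials from $S_N$ have degree at most $d$.

Fix a law defining $H$. Let $\Phi_\beta\in B(k)$ be the bud of the product of this law and \eqref{e:Gbeta}.

For $\psi\in\Gamma(k)$, let $\ell(\psi)\in k^{n^2N}$ be the collection of the coefficients of the monomials $u_a^{p^i}$ in the $n$ components of $\psi$, where $1\le a\le n$ and $0\le i<N$.

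\begin{lem}\label{l:injective}
A pair $(\psi,\beta)\in\Gamma(k)\times S_N(k)$ is determined by $\Phi_\beta^\psi$ and $\ell(\psi)$.
\end{lem}

\subsubsection{Deducing Theorem~\ref{t:count} from the lemma}
Let $S'\subset S_N$ be the preimage of $B^\fl$ under $\beta\mapsto\Phi_\beta$. This is a closed subset. By Lemma~\ref{l:closure}(ii), it contains every $\beta$ for which $G_\beta\times H$ lifts. By Lemma~\ref{l:closure}(i), we have a morphism
\[
(\Gamma\otimes k)\times S'\longrightarrow(B^\fl\otimes k)\times\BA^{n^2N},\qquad(\psi,\beta)\mapsto(\Phi_\beta^\psi,\ell(\psi)).
\]
It is injective on $k$-points by Lemma~\ref{l:injective}. So Corollary~\ref{c:dimension} gives
\[
\gamma+\dim S'\le\gamma-n^2+n^2(n-1)/2+n^2N,
\]
which is the required inequality. \qed

\subsection{Proof of Lemma~\ref{l:injective}}
Suppose that $\Phi_\beta^\psi=\Phi_{\beta'}^{\psi'}=\Phi$ and $\ell(\psi)=\ell(\psi')$. Then
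\begin{equation}\label{e:two}
\psi(\Phi(u,v))=\Phi_\beta(\psi(u),\psi(v)),\qquad\psi'(\Phi(u,v))=\Phi_{\beta'}(\psi'(u),\psi'(v))
\end{equation}
modulo terms of degree $>d$. The substitutions $\psi,\psi'$ have the same linear part $\psi_1$, because it is recorded by $\ell$.

Let $2\le m\le d$. Assume that in degrees $<m$ the substitution $\psi$ agrees with $\psi'$, and $\beta$ agrees with $\beta'$. Let $\Delta$ be the degree $m$ part of $\psi-\psi'$, and let $\eta$ be the degree $m$ part of $\Phi_\beta-\Phi_{\beta'}$. Subtract the second equality of \eqref{e:two} from the first and take the terms of degree $m$. We get
\begin{equation}\label{e:difference}
\Delta(u+v)-\Delta(u)-\Delta(v)=\eta(\psi_1(u),\psi_1(v)).
\end{equation}

The left side is symmetric in $u,v$, and $\psi_1$ is invertible. So $\eta$ is symmetric. All components of $\eta$ vanish except possibly one, which is a linear combination of monomials $x^{p^i}y^{p^j}$ with $i<j$. Such a combination is symmetric only if it is zero. Hence $\eta=0$.

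Now \eqref{e:difference} says that $\Delta$ is additive, so it involves only monomials $u_a^{p^i}$. Here $p^i=m<p^N$. Since $\ell(\psi)=\ell(\psi')$, we get $\Delta=0$. The lemma follows by induction on $m$. \qed

\section{The case of dimension two}\label{s:two}
\subsection{Formulation of the results}
\begin{thm}\label{t:centralizers}
Let $G$ be a two-dimensional formal group over $k$ which is isogenous to a formal group having a strict lift. Then the centralizer of every non-central element of $G(\fm)$ is commutative.
\end{thm}

\begin{thm}\label{t:criterion}
Let $p>2$, and let $\beta$ be a bi-additive series with $c_\beta\ne0$. The following are equivalent:

(a) $G_\beta$ is isogenous to a formal group having a strict lift;

(b) $G_\beta$ is isogenous to the subgroup $G_{xQ(y)}$ of the formal Heisenberg group, for some additive series $Q$ without linear term.
\end{thm}

The proofs are in \S\ref{ss:proof centralizers}--\ref{ss:proof criterion}.

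\subsubsection{Deducing Theorem~\ref{t:explicit}}
Let $\beta=xy^{p^3}+x^py^{p^2}$. By Lemma~\ref{l:strict}, it suffices to show that for every algebraically closed $k$, the conclusion of Theorem~\ref{t:centralizers} fails for $G_\beta$.

Let $g:=(\varepsilon,0)\in G_\beta(\fm)$. An element $(y,t)$ commutes with $g$ if and only if $y$ is a root of
\[
\varepsilon^{-1}c_\beta(\varepsilon,y)=y^{p^3}+\varepsilon^{p-1}y^{p^2}-\varepsilon^{p^2-1}y^p-\varepsilon^{p^3-1}y.
\]
This polynomial is additive, separable, monic, and congruent to $y^{p^3}$ modulo $\varepsilon$. So its roots form a three-dimensional $\BF_p$-subspace $T\subset\fm$. In particular, $g$ is not central.

Put $\iota(y):=(y,y^p,y^{p^2},y^{p^3})$. Then $c_\beta(x,y)=\omega(\iota(x),\iota(y))$, where
\[
\omega(\xi,\xi'):=\xi_0\xi'_3-\xi_3\xi'_0+\xi_1\xi'_2-\xi_2\xi'_1
\]
is a nondegenerate alternating form in four variables. If the centralizer of $g$ were commutative, the linear span of $\iota(T)$ would be isotropic, and so would have dimension at most $2$. But this span has dimension $3$, because the Moore determinant of an $\BF_p$-basis of $T$ is nonzero \cite[\S1.3]{Go}.

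The statement about algebraic groups follows from \S\ref{sss:lifts}, since an isogeny of smooth algebraic groups induces an isogeny of their completions. \qed

\subsection{A lemma on the commutator map}
For $P,Q\in\cO(G)$, define a function $P\wedge Q$ on $G\times G$ by
\[
(P\wedge Q)(g,h):=P(g)Q(h)-Q(g)P(h).
\]

\begin{lem}\label{l:commutator}
Let $G$ be a noncommutative two-dimensional formal group over $k$ having a strict lift. Let $C:=\kappa^*\cO(G)\subset\cO(G\times G)$. Then $\dim C=1$. Moreover, there exist a homomorphism $\chi:G\to\hat\BG_m$ and linearly independent $P,Q\in\cO(G)$ vanishing at the unit such that

(i) $f(gh)=f(g)+\chi(g)f(h)$ for $f=P$ and for $f=Q$;

(ii) $P\wedge Q$ is algebraic over $\Frac C$.
\end{lem}

\begin{proof}
Let $\tilde G$ be a strict lift over $O$. Let $\pi\in O$ be a uniformizer, and put $K:=\Frac O$. We have $\cO(\tilde G)=O[[u]]$ with $u=(u_1,u_2)$.

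\emph{Step 1: the adjoint representation.} A formal group over a field of characteristic $0$ with commutative Lie algebra is commutative. So the Lie algebra of $\tilde G$ is not commutative. Therefore it has an $O$-basis $e_1,e_2$ such that $[e_2,e_1]$ is a nonzero multiple of $e_1$.

Over any domain containing $O$, an automorphism of this Lie algebra preserves the line spanned by $e_1$ and acts trivially on the quotient. Hence
\[
\Ad=\begin{pmatrix}a&b\\0&1\end{pmatrix},\qquad a,b\in O[[u]].
\]
The series $a-1$ and $b$ vanish at the unit. Their linear parts are linearly independent, because $\ad$ is injective. Multiplying matrices, we see that both of them satisfy
\begin{equation}\label{e:crossed}
f(gh)=f(g)+a(g)f(h),
\end{equation}
and that
\begin{equation}\label{e:kappa}
\kappa^*(a-1)=0,\qquad\kappa^*b=(a-1)\wedge b.
\end{equation}

\emph{Step 2: the functions $P$ and $Q$.} Let $\Lambda$ be the intersection of $O[[u]]$ with the $K$-span of $a-1$ and $b$. Taking linear parts embeds $\Lambda$ into $O^2$, so $\Lambda$ is free of rank $2$. Choose a basis $\tilde P,\tilde Q$ of $\Lambda$.

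Let $P,Q,\chi$ be the reductions of $\tilde P,\tilde Q,a$. Since $O[[u]]/\Lambda$ is torsion-free, $P$ and $Q$ are linearly independent. Property (i) follows from \eqref{e:crossed}. By \eqref{e:kappa}, the series $\tilde w:=\tilde P\wedge\tilde Q$ satisfies
\begin{equation}\label{e:w}
\kappa^*b=\lambda\tilde w\quad\mbox{for some nonzero }\lambda\in O.
\end{equation}

\emph{Step 3: algebraicity.} Let $\tilde C:=\kappa^*(O[[u]])\subset O[[u,v]]$. This is a Noetherian local domain containing $O$. By \eqref{e:kappa}, it is a proper quotient of the three-dimensional domain $O[[u]]$. So $\dim\tilde C\le2$.

Let $\fp:=\tilde C\cap\pi O[[u,v]]$. This is a nonzero prime ideal, and $\tilde C/\fp=C$. Since $G$ is noncommutative, the maximal ideal of $C$ is nonzero. Therefore $\dim C=1$ and $\dim\tilde C_\fp=1$.

Let $D:=\tilde C_\fp[\tilde w]$. By \eqref{e:w}, $D\subset\Frac\tilde C$. So $D/\pi D$ has finite length over $\tilde C_\fp$, by the Krull--Akizuki theorem \cite[Thm.~11.7]{Ma}.

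On the other hand, $D$ is contained in the localization of $O[[u,v]]$ at $(\pi)$. So reduction modulo $\pi$ maps $D/\pi D$ onto the subring $(\Frac C)[P\wedge Q]$ of $\Frac k[[u,v]]$. This subring is therefore finite-dimensional over $\Frac C$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:centralizers}}\label{ss:proof centralizers}
By \S\ref{sss:isogenies}, we may assume that $G$ itself has a strict lift. We may also assume that $G$ is noncommutative. Let $C,P,Q$ be as in Lemma~\ref{l:commutator}, and put $w:=P\wedge Q$. Then $w\ne0$.

Choose a nonzero element $c$ of the maximal ideal of $C$. The ring $C$ is a one-dimensional complete local domain with residue field $k$. So it is finite over $k[[c]]$, and its maximal ideal is the radical of $(c)$. This ideal is generated by the two components of $\kappa$. Hence $g,h\in G(\fm)$ commute if and only if $c(g,h)=0$.

By Lemma~\ref{l:commutator}(ii), there is a relation
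\[
a_0(c)+a_1(c)w+\dots+a_m(c)w^m=0,\qquad a_i\in k[[s]].
\]
Dividing by powers of $w$ and $c$, we may assume that $a_0\ne0$ and that $a_i(0)\ne0$ for some $i$.

If $w(g,h)=0$, then $a_0(c(g,h))=0$. Since $a_0$ is a power of $s$ times a unit, $c(g,h)=0$. Conversely, if $c(g,h)=0$, then $w(g,h)\in\fm$ is a root of the nonzero polynomial $\sum a_i(0)X^i\in k[X]$. So $w(g,h)\in k\cap\fm=0$.

Thus $g$ and $h$ commute if and only if the vectors $(P(g),Q(g))$ and $(P(h),Q(h))$ are linearly dependent. If $g$ is not central, its vector is nonzero. Then the vectors of any two elements commuting with $g$ lie on one line, so these two elements commute. \qed

\subsection{Proof of Theorem~\ref{t:criterion}}\label{ss:proof criterion}
The implication (b)$\Rightarrow$(a) is Lemma~\ref{l:example}. Assume (a), and write $c:=c_\beta$.

\subsubsection{Transferring $P$ and $Q$ to $G_\beta$}
Let $G$ be isogenous to $G_\beta$ and have a strict lift. Apply Lemma~\ref{l:commutator} to $G$. By \S\ref{sss:remarks}(ii), the group $G(\fm)\simeq G_\beta(\fm)$ has exponent $p$, while $1+\fm$ has no $p$-torsion. So $\chi=1$, and $P,Q$ are homomorphisms $G\to\hat\BG_a$.

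Isogenies identify the rings $\cO(G)_\perf$ and $\cO(G\times G)_\perf$ with the similar rings for $G_\beta$, compatibly with multiplication and with $\kappa$. So after raising $P$ and $Q$ to the same power of $p$, we may regard them as linearly independent homomorphisms $G_\beta\to\hat\BG_a$ such that $w:=P\wedge Q$ is algebraic over $k((c))$.

Since $P(0,c(x,y))=0$ and $c\ne0$, we have $P(0,z)=0$. The same holds for $Q$. So $P$ and $Q$ are additive series in $x$ alone.

\subsubsection{Comparing $c$ and $w$}
Let $L$ be an algebraic closure of $k((x))$. Consider $c$ and $w$ as nonzero additive series in $y$ over $L$. By \S\ref{sss:additive}, either $w=A\circ c$ or $c=A\circ w$, where $A$ is a nonzero additive series over $L$. We claim that $A$ has coefficients in $k$. We treat the first case; the second is symmetric.

We have $f(c,w)=0$ for some nonzero $f\in k[[s,t]]$. So $f(s,A(s))=0$, i.e., $t-A(s)$ divides $f$ in $L[[s,t]]$. The same is then true for every conjugate of $A$ under $\Aut(L/k)$. Since $f$ has finitely many prime factors, each coefficient of $A$ has a finite orbit under $\Aut(L/k)$. Elements of $L\setminus k$ are transcendental over $k$ and have infinite orbits. This proves the claim.

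By \S\ref{sss:remarks}(ii)--(iii), $G_\beta$ is isogenous to $G_{P(x)Q(y)}$.

\subsubsection{End of the proof}
Replacing $(P,Q)$ by $(Q,-P)$, or subtracting a scalar multiple of $P$ from $Q$, does not change $w$. So we may assume that $\ord P<\ord Q$. Then $Q=Q'\circ P$ for an additive series $Q'$ without linear term. By \S\ref{sss:remarks}(iii), $G_{P(x)Q(y)}$ is isogenous to $G_{xQ'(y)}$. \qed

\section{Proof of Theorem~\ref{t:stable}}\label{s:stable}
\subsection{Equations for $U$}
Choose a closed embedding $U\subset V\otimes k$, where $V$ is a group scheme of upper unitriangular matrices over $W(k)$. Put $r:=\dim(V\otimes k)-\dim U$. Let $\Delta$ and $S$ be the comultiplication and the antipode of $\cO(V)$.

By a theorem of Rosenlicht \cite{Ro}, a homogeneous space of a unipotent group over $k$ is isomorphic to an affine space. Let $y_1,\dots,y_r$ be affine coordinates on $(V\otimes k)/U$ vanishing at the base point. As functions on $V\otimes k$, they are invariant under right translation by $U$. They generate the ideal $I$ of $U$, and their differentials are linearly independent at every point.

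The group $U$ acts on $(V\otimes k)/U$ by left translations and fixes the base point. After a linear change of the $y_i$, we may assume that its action on the tangent space at this point is given by an upper unitriangular matrix $(\rho_{ij})$. Extend the functions $\rho_{ij}$, $j>i$, from $U$ to $V\otimes k$.

Let $J$ be the ideal of $U\times U$ in the coordinate ring of $(V\times V)\otimes k$.

\begin{lem}\label{l:congruences}
One has
\begin{align}
\Delta(y_i)&\equiv y_i\otimes1+1\otimes y_i+\sum_{j>i}\rho_{ij}\otimes y_j\pmod{J^2},\label{e:Delta}\\
S(y_i)&\equiv-y_i-\sum_{j>i}S(\rho_{ij})\,y_j\pmod{I^2}.\label{e:S}
\end{align}
\end{lem}

\begin{proof}
Both sides of \eqref{e:Delta} belong to $J$. The $\cO(U\times U)$-module $J/J^2$ is free with basis $y_j\otimes1$, $1\otimes y_j$. So it suffices to check \eqref{e:Delta} on the pairs $(g,h)$ with $h\in U$ and on those with $g\in U$. In the first case it says that $y_i(gh)=y_i(g)$. In the second case it is the definition of $\rho_{ij}$.

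Pulling back \eqref{e:Delta} by $g\mapsto(g^{-1},g)$, we get \eqref{e:S}.
\end{proof}

\subsection{Construction of the lift}
\subsubsection{The scheme}
Let $O:=W(k)[\pi]/(\pi^{2r+1}-p)$. Lift each $y_i$ to a function $\tilde y_i\in\cO(V)$ vanishing at the unit. Put
\[
R:=(\cO(V)\otimes O)[t_1,\dots,t_r]\big/\bigl(\pi^{r+i}t_i-\tilde y_i\bigr)_{1\le i\le r}.
\]
Then $R[1/\pi]=\cO(V)\otimes O[1/\pi]$ and $R/\pi R=\cO(U)[t_1,\dots,t_r]$. Since the differentials $dy_i$ are linearly independent, the Jacobian criterion shows that $R$ is smooth over $O$. In particular, $R\subset R[1/\pi]$.

\subsubsection{The group structure}
Lift \eqref{e:Delta} to $V\times V$ and divide it by $\pi^{r+i}$. The first two terms give $t_i\otimes1+1\otimes t_i$. Before the division, each remaining term is divisible in $R\otimes_OR$ by a power of $\pi$ higher than $\pi^{r+i}$:

(a) the term with index $j>i$ is divisible by $\pi^{r+j}$;

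(b) the terms coming from $J^2$ are divisible by $\pi^{2r+2}$;

(c) the error introduced by lifting is divisible by $p=\pi^{2r+1}$.

\noindent Hence
\begin{equation}\label{e:primitive}
\Delta(t_i)\in t_i\otimes1+1\otimes t_i+\pi\,(R\otimes_OR).
\end{equation}
In the same way, \eqref{e:S} shows that $S(t_i)\in R$. The counit takes $t_i$ to $0$. So $R$ is a Hopf $O$-subalgebra of $R[1/\pi]$, and $\Spec R$ is a smooth affine group scheme over $O$.

\subsubsection{The special fiber}
The image of $\cO(V)$ in $R/\pi R$ is the Hopf subalgebra $\cO(U)$. By \eqref{e:primitive}, the elements $t_i$ are primitive in $R/\pi R$. So the special fiber of $\Spec R$ is the group $U\times\BG_a^r$. \qed

\end{document}
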